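\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Coin}{\textup{\textsc{Coin}}}
\newcommand{\Agree}{\textup{\textsc{Agree}}}

\title{Simple Quantum Byzantine Agreement\\ with Linear Quantum Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

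\begin{document}
\maketitle

\begin{abstract}
\noindent
We study synchronous Byzantine agreement among $n$ processes with classical and quantum channels, against an unbounded full-information adversary that adaptively corrupts $t\le(1/3-\eps)n$ of them. Olkowski (2026) solved this problem with $O(n\log^8n)$ qubits, $O(n^2\log^8n)$ classical bits and $O(\log^4n)$ rounds in expectation, by moving quantum shares up a tree of elections.

We give a short proof of that theorem, with the stronger bounds of $O(n)$ qubits, $O(n^2\log^2n)$ classical bits and $O(\log n)$ rounds. There are no elections, and shares never move. The neighborhoods of one constant-degree expander generate hidden shares, and each process announces a few linear checks of its own shares. The processes agree approximately on these announcements by repeated averaging, open the shares, and obtain a common coin as the sign of an average.
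\end{abstract}

\section{Introduction}\label{sec:intro}

Byzantine agreement asks $n$ processes to choose one bit although $t$ of them are controlled by an adversary~\cite{PSL80}. Fast protocols rely on a common coin~\cite{BenOr83,Rabin83}. If the adversary sees everything and corrupts adaptively, classical protocols need $\Omega(t^2/(n\log n))$ expected rounds~\cite{Efron26}. Quantum protocols can postpone their random choices by leaving them in superposition, and Ben-Or and Hassidim~\cite{BH05} reached constant expected time in this way.

Olkowski~\cite{Olk26} recently showed that polylogarithmic time is compatible with nearly linear quantum communication and nearly quadratic classical communication. With so few qubits, a typical random value can initially be shared only within a small group, which the adversary can corrupt completely. His protocol therefore elects a few values in stages and re-shares the survivors among larger and larger groups. Most of the proof follows these values through the stages. This suggests a question:
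\begin{quote}
\emph{Can a common coin be obtained from shares that stay in the small groups that created them?}
\end{quote}
We show that it can, even with groups of constant size. The coin depends on all the groups together and tolerates the loss of a small fraction of them.

\subsection{Model and complexity measures}\label{sec:model}
We work in the model of~\cite{Olk26}. The processes $P=[n]$ run in synchronous rounds, and each pair is joined by authenticated classical and quantum channels. There is no setup, broadcast channel or prior entanglement. Local computation, memory and message length are unlimited.

The adversary has unlimited computational power and may corrupt $t\le(1/3-\eps)n$ processes, one after another and at any moments, including in the middle of a round. It sees all classical data, all measurement outcomes and every use of a channel, and it may wait for the honest messages of a round before sending its own. It can apply any quantum instrument to its memory together with the registers of corrupted processes. If it corrupts a sender during a round, it also controls that sender's messages of the round. It has no access to other registers or messages.

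A process is \emph{honest} until it is corrupted and \emph{correct} if that never happens. \emph{Agreement} means that no two correct processes decide differently. \emph{Validity} means that if the correct processes have the same input, they decide only that bit. \emph{Termination} means that all correct processes decide and halt. A \emph{history} is the classical record of an execution up to some moment; we condition only on histories of positive probability.

Let $Q$ and $C$ be the numbers of qubits and classical bits sent by honest processes, and $R$ the number of rounds, until the last correct process halts. A process that is honest at the start of a round is charged for all its prescribed messages of that round. All bounds are uniform over inputs and adversaries. Put $L=\lceil\log_2n\rceil$.

\subsection{Main result}

\begin{theorem}[Section~\ref{sec:cost}]\label{thm:main}
Fix $0<\eps<1/3$. For all $n$ and $t\le(1/3-\eps)n$, there is a protocol for which agreement and validity always hold, termination holds with probability~$1$, and
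\[
\E[Q]=O_\eps(n),\qquad \E[C]=O_\eps(n^2\log^2n),\qquad \E[R]=O_\eps(\log n).
\]
\end{theorem}

This gives every guarantee of \cite[Theorem~1]{Olk26}, by a different protocol, and lowers all three costs (Table~\ref{tab:results}). For $t=\Theta(n)$ the total communication is within a factor $O(\log^2n)$ of the lower bound in \cite[Theorem~2]{Olk26}, which we neither use nor reprove.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & Rounds & Qubits & Classical bits\\
\midrule
\cite{Olk26} & $O(\log^4n)$ & $O(n\log^8n)$ & $O(n^2\log^8n)$\\
Theorem~\ref{thm:main} & $O(\log n)$ & $O(n)$ & $O(n^2\log^2n)$\\
\bottomrule
\end{tabular}
\caption{Expected costs for $t\le(1/3-\eps)n$ and fixed $\eps$.}\label{tab:results}
\end{table}

\subsection{Relation to earlier constructions}
The construction of~\cite{Olk26} builds on the election tree of King and Saia~\cite{KS11}. Its proof analyzes lightest-bin elections, their accumulated losses, committees and forwarding graphs at every level, and the privacy of nested packed encodings. None of these appears here. We use one graph, and each coin has two rounds of quantum messages. Secrecy comes from the observation that a state held entirely by honest processes is out of the adversary's reach, followed by a dimension count.

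The closest source for our method is the work of Freitas, Kuznetsov and Tonkikh~\cite{FKT22}. They run approximate agreement on a vector before opening any secret, and make the coin a continuous function of that vector. We borrow this plan. Their vector assigns weights to $n$ globally shared secrets, at cubic cost. Ours consists of the bits of a commitment to locally shared secrets, and it is averaged over a sparse graph.

The proof quotes three standard results, each stated where it is used: the existence of expanders, deterministic agreement within a group of constant size, and McDiarmid's inequality. It uses no lemma of~\cite{Olk26}.

\subsection{Related work}

\paragraph{Committees and common coins.}
Fixed committees that simulate more reliable processes go back to Bracha~\cite{Bracha87}; see~\cite{MW26} for a recent use in asynchronous coin tossing. Our voting loop is the usual reduction of agreement to a coin~\cite{BenOr83,Rabin83,FM97}, with the same thresholds and halting rule as in~\cite{Olk26}.

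\paragraph{Approximate and almost-everywhere agreement.}
Averaging after discarding extreme values is due to Dolev et al.~\cite{DLPSW86}. Giving up a few honest vertices of a sparse network is due to Dwork et al.~\cite{DPPU88}, and the pruning argument in Lemma~\ref{lem:average} follows Upfal~\cite{Upfal94}.

\paragraph{Quantum agreement protocols.}
We hide random values in the entangled states used by Ben-Or and Hassidim~\cite{BH05}. Li, Sun and Zhu~\cite{LSZ24} turned their idea into a general simulation of private channels. Our quantum steps are in the spirit of that simulation, but are simple enough to analyze directly.

\paragraph{Secret sharing and other ingredients.}
Inside a committee we use replicated sharing with pairwise checks, as in Maurer~\cite{Maurer06}, and convert it to polynomial shares by the formula of Cramer, Damg{\aa}rd and Ishai~\cite{CDI05}. Our row and column constraints are those of an expander code~\cite{Tanner81,SS96}. Publishing a syndrome to pin down a secret is the secure sketch of~\cite{DORS08}, and hashing a codeword to obtain a shared secret appears in~\cite{CDDFS15}. The average over thresholds in~\eqref{eq:score} is the Lov\'asz extension~\cite{Lovasz83}.

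\paragraph{Organization.}
Section~\ref{sec:overview} gives the idea and Section~\ref{sec:spec} the protocol. Section~\ref{sec:classical} analyzes voting and averaging, Section~\ref{sec:coin} proves that the coin works, and Section~\ref{sec:cost} counts the costs.

\paragraph{AI methodology statement.}
The construction, proofs and text were produced by Claude, an AI model, in response to a request for a simpler proof of the main theorem of~\cite{Olk26}.

\section{Overview of the construction}\label{sec:overview}

\subsection{Committing to local randomness}
The committees are the neighborhoods of a constant-degree expander. Each committee generates hidden shares of a random polynomial. Arrange all shares in a sparse array, with a row for each committee and a column for each process. Whichever processes are corrupted, almost every row still lies on a polynomial and is partly unknown to the adversary.

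If the array were opened at once, the adversary could rewrite the few remaining rows after seeing the others. So each process first announces a \emph{digest}, a few linear checks of its column. Given the vector $s$ of digests, the arrays that could explain $s$ fall into small, well-separated classes. Lying about $t$ columns cannot lead a receiver to a wrong class (Lemma~\ref{lem:binding}). The digests are short, so the true class remains very hard to guess (Lemma~\ref{lem:hidden}). A fixed assignment of signs to classes would thus give a coin, if everyone knew the same $s$.

\subsection{Replacing broadcast by averaging}
Corrupted processes may send different digests to different receivers, and agreeing on $s$ is the kind of problem we set out to solve. Approximate agreement is much easier. Treat the $m=O(n)$ bits of $s$ as real numbers and average them along the expander. After $O(\log n)$ rounds, almost all honest processes hold nearly the same $x\in[0,1]^m$, and the honest digests are unchanged (Lemma~\ref{lem:average}).

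Now open the array. A process rounds its $x$ at every threshold $\theta\in(0,1)$, finds the sign of the class for each rounded string, and averages these signs over $\theta$. There are at most $m+1$ different roundings, so one of them has weight at least $1/(m+1)$. For well-chosen signs, the average is therefore at least $1/(m+1)$ with constant probability, and likewise at most $-1/(m+1)$ (Lemma~\ref{lem:signs}). This margin exceeds the differences between the processes. Almost all honest processes see the same sign, and a majority vote informs the rest.

\section{Protocol specification and randomness requirements}\label{sec:spec}

\subsection{Graph, arrays, and digests}

\paragraph{Parameters.}
Let $\eta=\eps^2/100$, and let $d=3a+1$ be the least even integer of this form with $d\ge9/\eta^3$. Let $q$ be the least power of two above $d$, and put
\[
h=\lceil\eps d/10\rceil,\qquad m=nh\log_2q .
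\]
Thus $\eta,a,d,q,h$ depend only on $\eps$, and $m=O_\eps(n)$. We will use
\begin{equation}\label{eq:params}
\eta<\eps/300,\qquad \eps d\ge10,\qquad 6\eta d/\eps\le h\le\eps d/5,\qquad a<d/3<a+1 .
\end{equation}
Until Section~\ref{sec:cost} we assume that $n$ is sufficiently large in terms of $\eps$.

\paragraph{Committees.}
For fixed even $d\ge4$ and all large $n$, there is a simple $d$-regular graph on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $3\sqrt d$ (\cite{Friedman08}; see also \cite[Theorem~1.3]{Alon21}). Fix such a graph on $P$. \emph{Committee $i$} is the neighborhood $N(i)$. Call $i$ \emph{typical for} $U\subseteq P$ if
\[
\left|\frac{|N(i)\cap U|}{d}-\frac{|U|}{n}\right|\le\eta .
\]

\begin{lemma}[Sampling]\label{lem:sample}
For every $U\subseteq P$, all but at most $\eta|U|$ vertices are typical for $U$.
\end{lemma}
\begin{proof}
The vector $\mathbf 1_U-\frac{|U|}{n}\mathbf 1$ is orthogonal to $\mathbf 1$ and has squared norm at most $|U|$. Its image under the adjacency matrix has entries $|N(i)\cap U|-d|U|/n$ and squared norm at most $9d|U|$. So at most $9d|U|/(\eta d)^2\le\eta|U|$ entries exceed $\eta d$ in absolute value.
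\end{proof}

Committees will run the deterministic \emph{interactive consistency} protocol of Pease, Shostak and Lamport~\cite{PSL80}. Among $k>3f$ processes with at most $f$ faults, it takes $f+1$ rounds and gives all honest processes the same vector of $k$ values, in which the entry of each honest process is its input. Its message schedule is fixed, so for constant $k$ and inputs of constant length it has constant cost, however many members are corrupted.

\paragraph{Arrays.}
An \emph{array} $y\in\Fq^{dn}$ has an entry $y_{i,v}$ for each $i\in P$ and $v\in N(i)$. Its \emph{row} $i$ and its \emph{column} $v$ each have $d$ entries. For each $i$, fix distinct nonzero labels $\alpha_{i,v}\in\Fq$, $v\in N(i)$. Row $i$ is \emph{valid} if some polynomial $f$ of degree at most $a$ satisfies $y_{i,v}=f(\alpha_{i,v})$ for all $v\in N(i)$. The \emph{digest} of column $v$ is
\[
\sigma_v(y)=\Big(\sum_{i\in N(v)}\alpha_{v,i}^{\,j}\,y_{i,v}\Big)_{0\le j<h}\in\Fq^h .
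\]
Since Vandermonde matrices are invertible, two different versions of a column with the same digest differ in more than $h$ entries. We identify a vector $s=(s_v)_{v\in P}$ of digests with a string in $\{0,1\}^m$.

\begin{definition}[Explanations and signings]\label{def:explain}
An array $y$ \emph{explains} $s\in\{0,1\}^m$ if at most $\eta n$ of its rows are invalid and $\sigma_v(y)=s_v$ for at least $n-t$ processes $v$. Two arrays are \emph{close} if they coincide in at least $(1/3+\eps)n$ columns. A \emph{signing} assigns a value $\chi(s,y)\in\{-1,1\}$ whenever $y$ explains $s$, so that close explanations of the same $s$ receive the same value.
\end{definition}

For $x\in[0,1]^m$ and $0<\theta<1$, the \emph{rounding} $x^\theta\in\{0,1\}^m$ has a $1$ exactly where $x$ exceeds $\theta$. If $y$ explains every rounding of $x$, define the \emph{score}
\begin{equation}\label{eq:score}
S(x,y)=\int_0^1\chi(x^\theta,y)\,d\theta .
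\end{equation}
All processes use the lexicographically first signing that satisfies Lemma~\ref{lem:signs} below. Each can find it without communication.

\subsection{The coin}\label{sec:protocol}
A \emph{key} is a pair $(i,A)$ with $A\subseteq N(i)$ and $|A|=a$. Its \emph{holders} are the $2a+1$ members of $N(i)\setminus A$, and its polynomial is $g_{i,A}(X)=\prod_{u\in A}(X-\alpha_{i,u})$. A \emph{register} consists of $\log_2q$ qubits, with computational basis $\{\ket r:r\in\Fq\}$. Missing or malformed messages are replaced by zeros, or by $\ket0$, and unscheduled messages are discarded. Sending to all includes sending to oneself. Protocol \Coin{} has six steps.

\begin{enumerate}[label=\textbf{\arabic*.},ref=\arabic*]
\item \textbf{Deal.} For each key, the holder with the least identifier prepares $q^{-1/2}\sum_{r}\ket r^{\otimes(2a+1)}$ and gives one register to each holder. This is that holder's \emph{primary} register of the key.

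\item\label{st:test} \textbf{Test.} Each holder copies its primary register by $\ket r\ket0\mapsto\ket r\ket r$ and sends one copy to every other holder. It then makes the two-outcome projective measurement that \emph{passes} if its primary register and its $2a$ received copies have equal basis values. Each committee runs interactive consistency on its members' lists of outcomes. A member \emph{accepts} a key of the committee if, in its output vector, all holders of the key report a pass.

\item\label{st:commit} \textbf{Commit.} The \emph{shares} of process $v$ are the following functions of the basis values $r^v_{i,A}$ of its primary registers:
\begin{equation}\label{eq:share}
y_{i,v}=\sum_{A:\ v\text{ holds and accepts }(i,A)}r^v_{i,A}\;g_{i,A}(\alpha_{i,v}),\qquad i\in N(v).
\end{equation}
Process $v$ measures only the digest of this column; that is, the measurement has one projector for each value of the digest. It sends the outcome to all. Each process $p$ writes the $n$ digests it receives as $x_p\in\{0,1\}^m$.

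\item\label{st:average} \textbf{Average.} For $10L$ rounds, each $p$ sends $x_p$ to its neighbors. In each coordinate, it discards the $a$ smallest and the $a$ largest of the $d$ received values, and adopts the midpoint of the least and greatest remaining values. A value sent in the $j$th of these rounds is well formed if it is a multiple of $2^{-(j-1)}$ in $[0,1]$.

\item \textbf{Open.} Each $v$ measures its registers in the computational basis and sends its column~\eqref{eq:share} to all.

\item\label{st:vote} \textbf{Vote.} For each rounding $s$ of $x_p$, process $p$ finds the first array $y'$ that explains $s$ and has at least $n-t$ of the columns that $p$ received. It sets $\chi_p(s)=\chi(s,y')$, or $\chi_p(s)=1$ if there is no such array. It sends to all the vote $1$ if $\int_0^1\chi_p(x_p^\theta)\,d\theta>0$, and the vote $0$ otherwise. It outputs the majority of the votes it receives, with ties going to $0$.
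\end{enumerate}

\subsection{Randomness requirement}
The agreement protocol needs only the following property, proved in Section~\ref{sec:coin}.

\begin{proposition}[Common coin]\label{prop:coin}
Fix an adversary, a bit $b$, and a history at the start of \Coin{} in which no honest process has halted. With conditional probability at least $1/5$, every process that is honest at the end of \Coin{} outputs $b$.
\end{proposition}

\section{Agreement and averaging}\label{sec:classical}

\subsection{Agreement with a common coin}

\begin{algorithm}[ht]
\caption{\Agree{} (one process)}\label{alg:agree}
$e\gets$ the input bit\;
\For{phase $1,2,\dots$}{
  send the estimate $e$ to all\;
  propose the bit $v$ if at least $n-t$ received estimates equal $v$; otherwise propose $\bot$\;
  send the proposal to all\;
  \lIf{undecided and at least $n-t$ received proposals equal a bit $v$}{decide $v$}
  $e\gets$ the output of \Coin{}\;
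  \lIf{at least $t+1$ received proposals equal a bit $v$}{$e\gets v$}
  \lIf{the process decided in an earlier phase}{halt}
}
\end{algorithm}

\begin{lemma}[From the coin to agreement]\label{lem:agree}
\Agree{} always satisfies agreement and validity. Given Proposition~\ref{prop:coin}, the expected number of phases until all correct processes have decided and halted is at most $8$.
\end{lemma}
\begin{proof}
Consider a phase at whose start no honest process has halted. Let $H$ be the set of processes honest when its coin starts. Two sets of $n-t$ senders have at least $n-2t>t$ common members, and so a common member in $H$. Hence there is a bit $b$, determined by the history before the coin, such that each member of $H$ proposes $b$ or $\bot$. No member of $H$ receives $t+1$ proposals of $1-b$. We have three facts.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1/5$, all honest processes get the coin $b$ and end the phase with $e=b$.
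\item If a member of $H$ decides in the phase, it decides $b$, and at least $n-2t>t$ members of $H$ proposed $b$. Then all honest processes end the phase with $e=b$, whatever the coin does.
\item If all correct processes start the phase with $e=v$, they all propose $v$, and the undecided ones decide $v$. This holds because at least $n-t$ processes are correct.
\end{enumerate}
Validity is (iii) for the first phase. Let $k$ be the first phase in which a member of its set $H$ decides. No correct process decides earlier, and no honest process halts before the end of phase $k+1$. By (ii) and (iii), all correct processes decide the same bit by phase $k+1$, and they halt by phase $k+2$.

Let $J$ be the first phase that ends with all honest estimates equal. Then $J\le k\le J+1$ by (ii) and (iii), and $\Pr[J>j]\le(4/5)^j$ by (i). Thus $\E[k+2]\le\E[J]+3\le8$.
\end{proof}

\subsection{Averaging on the expander}
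The next lemma holds on every execution in which the honest processes run \Coin{}, so the timing of corruptions is irrelevant to it.

\begin{lemma}[Averaging]\label{lem:average}
Let $B$ be the set of processes corrupted by the end of Step~\ref{st:average}. There is a set $K\subseteq P\setminus B$, omitting at most $\eta n$ members of $P\setminus B$, such that at that time:
\begin{enumerate}[label=(\alph*)]
\item for $p\in K$ and $v\notin B$, the coordinates of $x_p$ that belong to $v$ are the bits of the digest sent by $v$;
\item $\|x_p-x_{p'}\|_\infty\le n^{-3}$ for all $p,p'\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Choice of $K$.} Start with $U=B$, and repeatedly add to $U$ a new vertex with more than $(1/3-\eps/2)d$ neighbors in $U$. Suppose that $\lfloor\eta n\rfloor+1$ vertices get added. At that point $|U|\le(1/3-\eps+2\eta)n$, so none of the added vertices is typical for $U$, contrary to Lemma~\ref{lem:sample}. The procedure therefore stops earlier. Let $K$ be the complement of the final $U$. Each member of $K$ has at most $(1/3-\eps/2)d$ neighbors outside $K$.

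\emph{One round.} Fix a coordinate and a closed interval $I$. Let $X$ be the set of members of $K$ whose value lies outside $I$, and suppose that $|X|\le2\eta n$. We claim that after one more round:
\begin{enumerate}[label=(\roman*)]
\item at most $\eta|X|$ members of $K$ have values outside $I$;
\item at most $2\eta n$ members of $K$ have values outside some interval of length $\frac34|I|$.
\end{enumerate}
If $p\in K$ is typical for $X$, it has at most $(1/3-\eps/2+3\eta)d<d/3$ neighbors outside $K\setminus X$. So it receives at most $a$ values outside $I$ and discards them all. Lemma~\ref{lem:sample} gives (i).

For (ii), note that $|K\setminus X|\ge(2/3+\eps-3\eta)n$. One closed half of $I$, say the lower half, therefore contains the values of a set $W\subseteq K$ with $|W|\ge(1/3+\eta)n$. If $p\in K$ is typical for both $X$ and $W$, it receives at least $d/3>a$ values in that half. Its remaining values lie in $I$, and the least of them is in the lower half. Its new value is thus in the lowest three quarters of $I$. There are at most $\eta|X|+\eta|W|\le2\eta n$ other members of $K$.

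\emph{All rounds.} Start from $I=[0,1]$ and $X=\emptyset$. Applying (ii) to the first $9L$ rounds gives an interval of length $(3/4)^{9L}\le n^{-3}$ with at most $2\eta n$ exceptions. Applying (i) to the last $L$ rounds leaves at most $2\eta^{L+1}n<1$ exceptions. This proves (b). In a coordinate that belongs to $v\notin B$, all members of $K$ start with the bit sent by $v$. Applying (i) with this single point as $I$ and with $X=\emptyset$ proves (a).
\end{proof}

\section{Implementing the coin with committed shares}\label{sec:coin}

\subsection{Classes of explanations}

\begin{lemma}[Binding]\label{lem:binding}
For each $s$, closeness is an equivalence relation on the arrays that explain $s$. Every class has at most $2^nq^{3\eta dn}$ members.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be close explanations of $s$, and let $U$ be the set of columns in which they coincide. If $i$ is typical for $U$, their $i$th rows coincide in at least $(1/3+\eps-\eta)d>a$ entries. If both rows are also valid, they are equal. So $y$ and $y'$ differ in at most $3\eta n$ rows. Given $y$, there are at most $2^nq^{3\eta dn}$ ways to choose these rows and their entries.

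It remains to prove transitivity. Let $y''$ explain $s$ and be close to $y'$. Then $y$ and $y''$ differ in at most $6\eta dn$ entries. By~\eqref{eq:params}, at most $6\eta dn/h\le\eps n$ columns contain more than $h$ of these entries. Since both arrays explain $s$, they have equal digests in at least $n-2t\ge(1/3+2\eps)n$ columns. Thus at least $(1/3+\eps)n$ columns have equal digests and at most $h$ differences, and these columns coincide.
\end{proof}

\subsection{Choosing the signs}
We use McDiarmid's inequality~\cite{McDiarmid89}: if $F$ is a function of independent random variables, and changing the $j$th variable changes $F$ by at most $c_j$, then $\Pr[F\le\E F-\delta]\le\exp(-2\delta^2/\sum_jc_j^2)$ for $\delta>0$.

\begin{lemma}[Balanced signing]\label{lem:signs}
There is a signing with the following property. Let the coordinates of $x\in[0,1]^m$ be multiples of $2^{-10L}$. Let $Y\subseteq\Fq^{dn}$ be an affine space of dimension at least $\eps dn/4$ whose members explain every rounding of $x$. Then each of the inequalities
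\[
S(x,y)\ge\frac1{m+1},\qquad S(x,y)\le-\frac1{m+1}
\]
holds for at least a fifth of the arrays $y\in Y$.
\end{lemma}
\begin{proof}
Choose an independent uniform sign for each pair consisting of a string $s$ and a class of its explanations. Fix $x$ and $Y$, and let $F$ be the fraction of $Y$ that satisfies the first inequality. The second is symmetric.

The vector $x$ has at most $m+1$ roundings, so one of them, $s^*$, arises for a set of thresholds of measure at least $1/(m+1)$. For fixed $y$, we have $\chi(s^*,y)=1$ with probability $1/2$. The contribution of the other roundings to $S(x,y)$ is independent of this sign and symmetric about $0$, so it is nonnegative with probability at least $1/2$. Hence $\E F\ge1/4$.

Only the signs attached to roundings of $x$ affect $F$. Changing the sign of a class $\Gamma$ changes $F$ by at most
\[
\frac{|\Gamma\cap Y|}{|Y|}\le2^nq^{3\eta dn-\eps dn/4}\le2^nq^{-\eps dn/5}\le2^{-n},
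\]
by Lemma~\ref{lem:binding} and~\eqref{eq:params}. For each rounding these ratios sum to $1$, so the sum of all their squares is at most $(m+1)2^{-n}$. McDiarmid's inequality with $\delta=1/20$ gives
\[
\Pr[F<1/5]\le\exp\Big(-\frac{2^n}{200(m+1)}\Big).
\]
There are at most $(2^{10L}+1)^m\,q^{dn(dn+1)}=2^{O_\eps(n^2)}$ pairs $(x,Y)$. For large $n$, a union bound shows that some signing works for all of them.
\end{proof}

\subsection{Randomness that remains hidden}
Fix an adversary and a history up to the end of Step~\ref{st:average} in which no honest process has halted. Let $B$ be the set of corrupted processes. In this subsection, honest means outside $B$. For the analysis, imagine measuring all key registers of the honest processes in the computational basis, and call the outcome $z$. We consider only outcomes of positive probability.

\begin{lemma}[Hidden array]\label{lem:hidden}
One can assign an array $y(z)$ to each outcome $z$ so that:
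\begin{enumerate}[label=(\alph*)]
\item at most $\eta n$ rows of $y(z)$ are invalid, and for honest $v$, column $v$ consists of the shares~\eqref{eq:share} and has the digest that $v$ sent;
\item the distribution of $y(z)$ is a mixture of uniform distributions on affine spaces of dimension at least $\eps dn/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call committee $i$ \emph{good} if $i$ is typical for $B$. At least $(1-\eta)n$ committees are good, and each has at most $(1/3-\eps+\eta)d<d/3$ corrupted members, hence at most $a$.

\emph{The array.} In a good committee, all honest members accept the same keys. An accepted key has an honest holder, whose test passed. This test involved a copy of the primary register of every other honest holder, and all later operations on honest registers are diagonal in the computational basis. So in $z$, all honest primary registers of an accepted key $(i,A)$ have one value $r_{i,A}$. Let row $i$ of $y(z)$ consist of the evaluations of
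\begin{equation}\label{eq:row}
f_i=\sum_{A:\ (i,A)\text{ accepted}}r_{i,A}\,g_{i,A}.
\end{equation}
This row is valid. Its honest entries agree with~\eqref{eq:share}, because $g_{i,A}(\alpha_{i,v})=0$ for $v\in A$. In the other rows, take the shares~\eqref{eq:share} in honest columns and zeros elsewhere. The measurements of Step~\ref{st:commit} ensure that the honest columns have the announced digests. This proves (a).

\emph{Its distribution.} Call a key \emph{hidden} if all its holders are honest. The adversary has never had access to a register of such a key, in storage or in transit. After the copying in Step~\ref{st:test}, these registers are in the state $q^{-1/2}\sum_r\ket r\otimes\dots\otimes\ket r$. All their tests pass and leave this state unchanged. In particular, good committees accept their hidden keys. Let $\Phi$ be the product of these states over all hidden keys, as a density operator.

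Compose the operations that occur along the fixed history. The only further ones that touch hidden keys are the honest digest projectors. Let $\Pi$ be their product. Once an honest process has measured its digest, nothing else acts on its key registers, so we may apply $\Pi$ last. The conditional state is therefore proportional to
\[
\Pi\,(\Phi\otimes\tau)\,\Pi ,
\]
where $\tau$ is a positive operator on all the other systems, including the adversary's memory.

Write $z=(r,z')$, where $r$ lists the values of the hidden keys and $z'$ lists the values of the other honest registers. Under $\Phi\otimes\tau$, the vector $r$ is uniform and independent of $z'$. As $\Pi$ is diagonal, its only effect on this distribution is to condition on the announced digests. Fix $z'$. The formulas above make $y(r,z')$ an affine function of $r$; let $Y_0$ be its image as $r$ ranges over all vectors. The fibers of an affine map have equal size. So given $z'$, the array $y(z)$ is uniform on the nonempty affine space
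\[
Y=\{y\in Y_0:\ \sigma_v(y)\text{ is the digest sent by }v\text{, for all }v\notin B\},
\]
and $\dim Y\ge\dim Y_0-hn$.

\emph{The dimension.} For a good committee $i$, choose $D$ with $N(i)\cap B\subseteq D\subseteq N(i)$ and $|D|=a+1$. For each $u\in D\setminus B$, the key $(i,D\setminus\{u\})$ is hidden. Its polynomial vanishes at the labels of $D\setminus\{u\}$ but not at the label of $u$. These polynomials are thus linearly independent, and there are $|D\setminus B|\ge(\eps-\eta)d$ of them. Different rows depend on different keys, so~\eqref{eq:row} gives $\dim Y_0\ge(1-\eta)(\eps-\eta)dn\ge\eps dn/2$. Since $h\le\eps d/5$, we obtain $\dim Y\ge\eps dn/4$.
\end{proof}

\subsection{Opening the shares}

\begin{proof}[Proof of Proposition~\ref{prop:coin}]
Take $b=1$; for $b=0$, reverse the signs of the scores below. It suffices to prove the bound conditional on each history up to the end of Step~\ref{st:average}. Such a history fixes $B$, the set $K$ of Lemma~\ref{lem:average}, and the vectors $x_p$. Let $x$ be the vector of one member of $K$.

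By Lemmas~\ref{lem:average}(a) and~\ref{lem:hidden}(a), every $y(z)$ explains every rounding of $x_p$ for all $p\in K$. Let $Z$ be the set of outcomes $z$ with $S(x,y(z))\ge1/(m+1)$. Lemmas~\ref{lem:signs} and~\ref{lem:hidden}(b) give $\Pr[z\in Z]\ge1/5$.

\emph{Basis states.} Suppose first that the honest key registers are in a basis state $z\in Z$, with all other systems in an arbitrary state. Put $y=y(z)$. Consider any continuation, and let $B'\supseteq B$ be the set of processes corrupted by the end of \Coin{}. Let $p\in K\setminus B'$ and let $s$ be a rounding of $x_p$. At least $n-t$ of the columns received by $p$ are those of $y$, so the search in Step~\ref{st:vote} succeeds. The array it finds coincides with $y$ in at least $n-2t$ columns, and is therefore close to $y$. Hence $\chi_p(s)=\chi(s,y)$, and the integral computed by $p$ is $S(x_p,y)$.

The roundings $x_p^\theta$ and $x^\theta$ differ only on a set of thresholds of measure at most $\|x_p-x\|_1\le mn^{-3}$. Since $m=O_\eps(n)$ and $n$ is large,
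\[
S(x_p,y)\ge\frac1{m+1}-\frac{2m}{n^3}>0 .
\]
So all members of $K\setminus B'$ vote $1$. There are at least $n-t-\eta n>n/2$ of them, and every process outside $B'$ outputs $1$.

\emph{The actual state.} The adversary may seize registers before they are opened, so we must justify the imagined measurement. With the adversary's strategy fixed, the rest of \Coin{} is a measurement of the joint state $\rho$ at the end of Step~\ref{st:average}. The probability that all processes honest at the end output $1$ is $\Tr(M\rho)$, for an operator $0\le M\le I$ that does not depend on $\rho$. Let $\Pi_Z$ project the honest key registers onto the span of $Z$. We have shown that $M$ has expectation $1$ in every unit vector $\ket z\ket\phi$ with $z\in Z$, so $M$ fixes these vectors. Hence $M\ge\Pi_Z$, and
\[
\Tr(M\rho)\ge\Tr(\Pi_Z\rho)=\Pr[z\in Z]\ge1/5 .\qedhere
\]
\end{proof}

\section{Complexity}\label{sec:cost}

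\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is below the constant required in Section~\ref{sec:spec}, the processes run interactive consistency on their inputs and decide the majority entry. This costs $O_\eps(1)$. Otherwise they run \Agree{}. On every execution, the costs of a phase are as follows.
\begin{itemize}
\item \emph{Qubits.} There are $n\binom da$ keys. For each, at most $d^2$ registers of $\log_2q$ qubits are sent. The total is $O_\eps(n)$.
\item \emph{Classical bits.} Each of the $10L$ averaging rounds has $dn$ messages of at most $10Lm$ bits, for a total of $O_\eps(n^2L^2)$. Interactive consistency in all committees costs $O_\eps(n)$. The estimates, proposals, digests, columns and votes cost $O_\eps(n^2)$.
\item \emph{Rounds.} A phase takes $10L+a+O(1)$ rounds.
\end{itemize}
By Lemma~\ref{lem:agree} and Proposition~\ref{prop:coin}, agreement and validity always hold and the expected number of phases is at most $8$. Termination with probability $1$ and the three bounds follow.
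\end{proof}

\section{Conclusions and open problems}

Local randomness need not be transported to become a common coin. It is enough to commit to it in public and to agree on the commitment approximately. The resulting $O(\log n)$ bound also answers the question in~\cite{Olk26} of whether substantially fewer rounds are possible with nearly linear quantum and nearly quadratic total communication. Whether constant expected time is possible at these costs remains open.

We have paid for simplicity in two resources that the theorem does not measure. The number of keys per committee is exponential in $d=\Theta(\eps^{-6})$. The signing is a table of exponential size, and searching for it exhaustively takes doubly exponential local time. Both costs are higher than their counterparts in~\cite{Olk26}, which also relies on exhaustive search. It would be interesting to find an explicit signing with an efficient decoder, and to reach the resilience $t<n/3$.

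\end{document}
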